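\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\CC}{\ul{\mathrm{C}}}
\newcommand{\II}{\ul{\mathbb{I}}}
\newcommand{\FF}{\ul{\mathbb{F}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dL}{\mathbf{L}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sM}{\mathscr{M}}
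\newcommand{\sH}{\mathscr{H}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\ENH}{\mathrm{ENH}_\kk}
\newcommand{\FML}{\mathrm{FML}_\kk}
\newcommand{\LOC}{\mathrm{LOC}_\kk}
\newcommand{\TRCAT}{\mathrm{TRCAT}_\kk}
\newcommand{\sira}{\xrightarrow{\sim}}
\newcommand{\oL}{\otimes_\Lambda}
\newcommand{\rh}[1]{\langle #1\rangle}

\title[Lifting the six operations]{A short proof that the six
  operations\\ lift to dg enhancements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Schn\"urer's theorem that the six functor
  formalism for sheaves on ringed spaces over a field lifts to
  differential graded enhancements. Our tools are Verdier quotients
  of categories of dg functors and a Yoneda lemma derived from the
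  Gabriel--Popescu theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Derived categories of sheaves on ringed spaces are connected by the
operations $\otimes^\dL$, $\dR\sHom$, $\dL\alpha^*$, $\dR\alpha_*$,
$\dR\alpha_!$, $\alpha^!$, which obey a familiar list of formulas
\cite{Ve,Sp,SS}. Each of these categories is the homotopy category of
a differential graded (dg) category of injective complexes, and one
wants to have both the operations and the formulas on these dg
categories. Call a ringed space or topos \emph{$\kk$-ringed} if its
structure sheaf is a sheaf of commutative $\kk$-algebras. This article
gives a new proof of the following result.

\begin{theorem}[{Schn\"urer \cite[Thm.~1.1]{Sch}}]\label{t:main}
  Over a field $\kk$, the six functor formalism on $\kk$-ringed spaces
  admits a lift to dg $\kk$-enhancements. For $\otimes^\dL$,
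  $\dR\sHom$, $\dL\alpha^*$ and $\dR\alpha_*$ the same is true on
  $\kk$-ringed topoi.
\end{theorem}

The precise statement is Theorem~\ref{t:precise}. It has the same
hypotheses as \cite[Thm.~2.1]{Sch} and contains all its conclusions.

To our knowledge the only earlier proof is that of \cite{Sch}. It
obtains dg resolution functors from enriched model category theory,
extends Spaltenstein's theory of weakly h-injective complexes to
topoi, and lifts $\alpha^!$ by means of relatively soft resolutions.
Each formula is then lifted by a zig-zag of its own, whose arrows are
examined one at a time, and the coherence relations are checked by
diagram chases. Wei \cite{We} has made $A_\infty$-inverses of such
arrows explicit. The $\infty$-categorical formalisms of
\cite{LZ,Vo,HM} provide higher coherences, but they are not concerned
with strict dg functors on a prescribed enhancement.

\subsection{}
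Our proof rests on three observations.

First, inverting the objectwise quasi-isomorphisms in a category of dg
functors is a Verdier localization (Lemma~\ref{l:verdier}). It follows
that a lifted formula is invertible as soon as the classical formula
is. So no acyclicity argument of the classical theory has to be
repeated.

Second, after this localization the dg categories of flat, of
injective and of all complexes are equivalent objects of one
2-multicategory. On flat complexes, $\otimes$ and $\alpha^*$ need not
be derived, and their coherence relations can simply be transported
(Lemma~\ref{l:transport}).

Third, let $E$ be a generator of the category of sheaves, with
endomorphism algebra $\Lambda$. If a dg functor $M$ is representable
on the derived category, then it is represented by $M(E)\oL E$, and
this complex depends strictly functorially on $M$
(Proposition~\ref{p:yoneda}). Consequently right adjoints lift
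(Theorem~\ref{t:adjoint}), and the usual derivations of the formulas
for $\sHom$ from the Yoneda lemma are valid on the dg level. In
particular, all we need to know about $\alpha^!$ is that it exists.

\subsection{}
The framework and the statement are Schn\"urer's, and so is the
existence of dg resolution functors \cite[Cor.~2.3]{Sch}. We reprove
the latter directly; the injective case is an instance of the enriched
small object argument \cite{Sh}, \cite[Ch.~13]{Ri}. Deriving
homotopical functors by functorial resolutions goes back at least to
\cite{DHKS}. Section~\ref{s:adjoints} is a strict counterpart of the
theory of quasi-representable bimodules \cite{To} and of adjoint
quasi-functors \cite{Ge,Im}. Its formula for a right adjoint is
modelled on Watts' theorem \cite{Wa} and on Verdier's construction of
$\alpha^!$ \cite{Ve}. The Gabriel--Popescu theorem has been applied to
the uniqueness of enhancements in \cite{CS}.
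Lemmas~\ref{l:transport} and~\ref{l:triangle} are standard
2-category theory; for the second see \cite[IV.1, Ex.~4]{ML} and
\cite[2.1]{RV}. No result of \cite{Sch} about dg lifts is used in our
proof.

\subsection{Plan of the article}
Section~\ref{s:description} states the theorem and the classical facts
we take as input. Sections~\ref{s:resolutions}--\ref{s:adjoints}
provide the tools. The formulas are lifted in sections~\ref{s:four}
and~\ref{s:two}, and the proof is completed in section~\ref{s:end}.

\subsection{Conventions}
Categories and functors are linear over the field $\kk$. Dg natural
transformations are closed of degree zero, and $[\sM]$ is the homotopy
category of a dg category $\sM$. We call $\sM$ \emph{strongly
pretriangulated} if it has a zero object, shifts and cones.
Multicategories are symmetric. We fix universes
$\mathscr U\in\mathscr V$; sites, modules and sheaves are
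$\mathscr U$-small, and dg categories are $\mathscr V$-small. Data
attached to opposite categories are always obtained by taking
opposites, and we do not list them.

\section{Description of the main result}\label{s:description}

\subsection{Enhancements}
For a Grothendieck abelian category $\cA$, let $\CC(\cA)$ be the dg
category of complexes, with morphism complexes $\CC(T,G)$. Let
$\II(\cA)$ be the full subcategory of h-injective complexes with
injective components, and $\D(\cA)$ the derived category. If $\cA$
consists of the modules on a $\kk$-ringed site $X$, we write $\CC(X)$,
$\II(X)$, $\D(X)$. We also write $\FF(X)\subset\CC(X)$ for the h-flat
complexes with flat components.

The objects of the 2-multicategory $\ENH$ of \cite[5.2]{Sch} are the
additive pretriangulated dg categories. Its morphism category
$\ENH(\sM_1,\dots,\sM_n;\sM)$ is the category of dg functors
$\sM_1\otimes\dots\otimes\sM_n\to\sM$ and dg natural transformations,
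localized at the objectwise homotopy equivalences. There is a functor
$[-]\colon\ENH\to\TRCAT$ to the 2-multicategory of triangulated
categories.

\subsection{Formulas}
The $\kk$-linear 2-multicategory $\FML$ of \cite[Sect.~8]{Sch} has
objects $X$ and $X^\opp$ for each $\kk$-ringed site $X$. Its
1-morphisms are \emph{freely} generated by the following symbols and
their opposites:
\begin{itemize}
\item $\otimes$, $\sHom$ and $\Hom$ for each $X$, and a symbol $G$
  without inputs for each complex $G$ on $X$;
\item $\alpha^*$ and $\alpha_*$ for each morphism $\alpha$ of
  $\kk$-ringed topoi, with $\Gamma$ denoting the direct image to the
  point $(\mathrm{pt},\kk)$;
\item $\alpha^{-1}$ and $\alpha_!$ for each commutative $\kk$-algebra
  $A$ and continuous map $\alpha\colon Y\to X$, viewed as a morphism
  $Y_A\to X_A$ of spaces ringed by the constant sheaf $A$;
\item $\alpha^!$ if this map is \emph{admissible}, that is, separated
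  and locally proper with $\alpha_!$ of finite cohomological
  dimension.
\end{itemize}
Its 2-morphisms are generated by the formulas of
Table~\ref{tab}, those marked $\sim$ being invertible, and by
certain 2-morphisms between 1-morphisms without inputs. The latter
stand for chain maps and for comparison morphisms such as
$\dL\alpha^*G\to\alpha^*G$. About their relations we only need to know
that they hold in the derived categories.

\begin{table}[ht]
  \small
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{c|l|l}
    group & rows & formulas\\ \hline
    A & 1, 2 & $\cO\otimes F\sira F$,\quad $F\otimes\cO\sira F$\\
      & 3, 4 & $(F\otimes F')\otimes G\sira F\otimes(F'\otimes G)$,\quad
               $F\otimes G\sira G\otimes F$\\
      & 9 & $\alpha^*(F\otimes G)\sira\alpha^*F\otimes\alpha^*G$\\
      & 13, 14 & $\id\sira\id^*$,\quad
               $\beta^*\alpha^*\sira(\alpha\beta)^*$\\ \hline
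    B & 15 & $\alpha^*\sira\alpha^{-1}$\\
      & 16, 17 & $\alpha_!\to\alpha_*$, invertible for proper $\alpha$\\
      & 20 & $\alpha_!F\otimes G\sira\alpha_!(F\otimes\alpha^{-1}G)$\\
      & 23, 24 & $\id\sira\id_!$,\quad
               $\alpha_!\beta_!\sira(\alpha\beta)_!$\\
      & 27 & $\beta^{-1}\alpha_!\sira\alpha'_!\beta'^{-1}$ for a
             cartesian square $\alpha\beta'=\beta\alpha'$\\ \hline
    C & 7, 8 & $\alpha^*\alpha_*\to\id$,\quad $\id\to\alpha_*\alpha^*$\\
      & 18, 19 & $\alpha_!\alpha^!\to\id$,\quad
               $\id\to\alpha^!\alpha_!$\\ \hline
    D & 11, 12 & $\id_*\sira\id$,\quad
               $(\alpha\beta)_*\sira\alpha_*\beta_*$\\
      & 25, 26 & $\id^!\sira\id$,\quad
               $(\alpha\beta)^!\sira\beta^!\alpha^!$\\ \hline
    E & 5 & $\sHom(F\otimes F',G)\sira\sHom(F,\sHom(F',G))$\\
      & 6 & $\Hom(F,G)\sira\Gamma\sHom(F,G)$\\
      & 10 & $\alpha_*\sHom(\alpha^*F,G)\sira\sHom(F,\alpha_*G)$\\
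      & 21 & $\alpha_*\sHom(F,\alpha^!G)\sira\sHom(\alpha_!F,G)$\\
      & 22 & $\sHom(\alpha^{-1}F,\alpha^!G)\sira\alpha^!\sHom(F,G)$
  \end{tabular}
  \medskip
  \caption{The 27 formulas, numbered as in \cite[Table~1]{Sch}. The
    letters $F,F',G$ are variables. In rows 18--27 the map $\alpha$ is
    admissible, and in rows 24 and 26 so is $\beta$.}
  \label{tab}
\end{table}

\subsection{The classical formalism}
The formalism to be lifted is the functor $\D\colon\FML\to\TRCAT$ that
reads each symbol in the derived sense, with the usual meaning of the
formulas. Those of groups A and B are induced by their underived
versions. Group C consists of units and counits. The formulas of group
D are conjugate to rows 13, 14, 23, 24. Those of group E result from
the adjunctions and the Yoneda lemma. The definitions for B and E are
written out in sections~\ref{s:four} and~\ref{s:two}. We use the
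following parts of the classical theory.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The functors $\otimes$ and $\alpha^*$ preserve the
  categories $\FF$ and the quasi-isomorphisms in them
  \cite[06YL, 06YV]{St}.
\item\label{C2} For h-injective $J$, the functor $\sHom(-,J)$
  preserves quasi-isomorphisms. There are adjunctions
  $\dL\alpha^*\dashv\dR\alpha_*$ and
  $(-\otimes^\dL F)\dashv\dR\sHom(F,-)$. For $T,F\in\FF(X)$ they send
  a chain map $\alpha^*T\to J$ or $T\otimes F\to J$ to the class of
  its underived adjoint \cite[07A5, 08J7]{St}.
\item\label{C3} For admissible $\alpha$, the functor $\dR\alpha_!$ has
  a right adjoint, and the canonical morphisms underlying rows 20, 24
  and 27 are invertible \cite[Thm.~8.3]{SS}. This is written for
  abelian sheaves in \cite{SS}; its version for $A$-modules is the
  formalism considered in \cite[7.1]{Sch} and here.
\end{enumerate}

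\subsection{The theorem}

\begin{theorem}\label{t:precise}
  There is a functor $\II\colon\FML\to\ENH$ of $\kk$-linear
  2-multicategories, sending $X$ to $\II(X)$, with the following
  properties.
  \begin{enumerate}
  \item\label{m:omega} There is a pseudo-natural transformation
    $\omega\colon\D\to[-]\circ\II$ whose component at $X$ is the
    equivalence $\D(X)\to[\II(X)]$ given by injective resolution.
  \item\label{m:adj} The images of group C satisfy the triangle
    identities. The images of rows 11, 12, 25, 26 are conjugate to
    those of rows 13, 14, 23, 24.
  \item\label{m:mon} A diagram built from group A becomes commutative
    under $\II$ if its underived version commutes. In particular,
    $\II(X)$ is a symmetric monoidal object of $\ENH$.
  \item\label{m:obj} A diagram of 1-morphisms without inputs becomes
    commutative under $\II$ if it does so under $\D$.
  \item\label{m:roof} Every 2-morphism in the image of $\II$ is a roof
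    $vu^{-1}$ of dg natural transformations, with $u$ an objectwise
    homotopy equivalence. If the 2-morphism is invertible, $v$ is an
    objectwise homotopy equivalence too.
  \end{enumerate}
\end{theorem}

Parts \ref{m:adj}--\ref{m:obj} cover all the commutative diagrams in
\cite[Thm.~2.1]{Sch}. The dg functors lifting the operations are
listed in \eqref{eq:lifts}.

\section{Dg resolutions}\label{s:resolutions}

Let $\cA$ be a Grothendieck abelian category. Fix a generator $E$ and
put $\Lambda=\mathrm{End}(E)$. For the modules on a ringed site we take
the flat generator $E=\bigoplus_Uj_{U!}\cO_U$. We need two classical
facts, neither of which involves dg functors or the field.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The functor $-\oL E$ from right $\Lambda$-modules to
  $\cA$ is exact, and the counit $\Hom(E,T)\oL E\to T$ is an
  isomorphism (Gabriel--Popescu \cite{GP}). We thus identify
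  $\CC(E,T)\oL E$ with $T$ for every complex $T$.
\item\label{G2} There is a $\mathscr U$-small set $\Sigma$ of monic
  quasi-isomorphisms $S\to S'$ such that a complex $J$ lies in
  $\II(\cA)$ if and only if every chain map $S\to J$ extends to $S'$,
  for all members of $\Sigma$ (\cite[proof of Thm.~14.1.7]{KS}, or
  \cite[Cor.~7.1]{Gi}). All the complexes $S$ are $\kappa$-presentable
  for some regular cardinal $\kappa$ \cite[9.3]{KS}.
\end{enumerate}

As $\kk$ is a field, a complex $W$ of vector spaces is a direct sum of
shifts of $\kk$ and of $\Cone(\id_\kk)$. Hence $W\otimes_\kk-$ is exact
and preserves acyclic complexes and the categories $\FF(X)$.

For a complex $K$ of right $\Lambda$-modules let
$\pi\colon BK\to K$ be the bar resolution. Thus $BK$ is the direct sum
totalization of the complexes
$K\otimes_\kk\Lambda^{\otimes n}\otimes_\kk\Lambda$, $n\ge0$. Visibly
$B$ is a dg functor and $\pi$ is dg natural. The usual contraction
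shows that $\pi$ is a homotopy equivalence over $\kk$. The filtration
of $BK$ by $n$ is degreewise split, with subquotients of the form
$W\otimes_\kk\Lambda$, so $BK$ is h-projective.

\begin{proposition}\label{p:resolutions}
  There are dg functors $\ii\colon\CC(\cA)\to\II(\cA)$ and
  $\ee\colon\CC(X)\to\FF(X)$, for each $\kk$-ringed site $X$, with dg
  natural quasi-isomorphisms $\iota\colon\id\to\ii$ and
  $\varepsilon\colon\ee\to\id$.
\end{proposition}

\begin{proof}
  Put $\ee T=B\,\CC(E,T)\oL E$ and $\varepsilon=\pi\oL E$. This is a
  quasi-isomorphism by \ref{G1}. The complex $\ee T$ has an exhaustive,
  degreewise split filtration with subquotients $W\otimes_\kk E$, and
  so lies in $\FF(X)$.

  To construct $\ii$, let $T^+$ be the pushout of
  \[
    T\xleftarrow{\ \mathrm{ev}\ }
    \bigoplus_\Sigma\CC(S,T)\otimes_\kk S\longrightarrow
    \bigoplus_\Sigma\CC(S,T)\otimes_\kk S'.
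  \]
  The right arrow is a monic quasi-isomorphism, hence so is
  $T\to T^+$. Set $T_0=T$ and $T_{\lambda+1}=(T_\lambda)^+$, take
  colimits at limit ordinals, and put $\ii T=T_\kappa$. Filtered
  colimits are exact, so $T\to\ii T$ is a quasi-isomorphism. Colimits
  of complexes are formed degreewise, so a colimit of dg functors along
  dg natural transformations is a dg functor. Therefore $\ii$ is a dg
  functor and $\iota$ is dg natural.

  A chain map $S\to\ii T$ comes from a chain map
  $f\colon S\to T_\lambda$ with $\lambda<\kappa$. Then
  $f\otimes-\colon S'\to\CC(S,T_\lambda)\otimes_\kk S'\to T_{\lambda+1}$
  extends $f$. By \ref{G2}, $\ii T\in\II(\cA)$.
\end{proof}

We fix these functors, taking $\ii=\id$ for complexes of vector
spaces. Note that $\ii$ turns quasi-isomorphisms into homotopy
equivalences.

\section{A 2-multicategory of homotopical functors}

\subsection{Localization}
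Consider strongly pretriangulated dg categories $\sM$ equipped with a
thick subcategory $\cN\subset[\sM]$. A \emph{weak equivalence} is a
closed morphism of degree zero with cone in $\cN$. Equivalently, it
becomes invertible in $Q\sM:=[\sM]/\cN$. A dg functor
$\sM_1\otimes\dots\otimes\sM_n\to\sM$ is \emph{homotopical} if it
preserves weak equivalences in each variable. Let $\sH$ be the dg
category of these functors.

\begin{lemma}\label{l:verdier}
  The dg category $\sH$ is strongly pretriangulated, and the functors
  with values in $\cN$ form a thick subcategory $\cN'\subset[\sH]$.
  The functor $Z^0\sH\to[\sH]/\cN'$ is the localization at the
  objectwise weak equivalences.
\end{lemma}

\begin{proof}
  Shifts and cones of dg functors are formed objectwise. They are again
  homotopical by the five lemma in $Q\sM$. So $\cN'$ is thick, and the
  objectwise weak equivalences are the morphisms with cone in $\cN'$.

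  It remains to see that a functor on $Z^0\sH$ inverting homotopy
  equivalences factors through $[\sH]$. If $f,g\colon F\to G$ are
  homotopic, then $g-f$ extends to $\Cone(\id_F)$. Hence $f=ws_0$ and
  $g=ws_1$ for a morphism $w\colon F\oplus\Cone(\id_F)\to G$ and two
  sections $s_0,s_1$ of the projection to $F$. This projection is a
  homotopy equivalence, so our functor identifies $s_0$ and $s_1$.
\end{proof}

\begin{definition}
  The $\kk$-linear 2-multicategory $\LOC$ has the pairs $(\sM,\cN)$ as
  objects, and $\LOC(\sM_1,\dots,\sM_n;\sM)=[\sH]/\cN'$.
\end{definition}

Composition of homotopical functors preserves objectwise weak
equivalences in each factor, so it descends to the localizations. For
the same reason we obtain a functor $Q\colon\LOC\to\TRCAT$. We say that
$\tau$ \emph{lifts} $Q\tau$. If $\cN$ consists of the contractible
objects only, the weak equivalences are the homotopy equivalences,
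which every dg functor preserves. On such objects $\LOC$ agrees with
$\ENH$ and $Q$ agrees with $[-]$.

\begin{proposition}\label{p:conservative}
  \leavevmode
  \begin{enumerate}
  \item Every 2-morphism of $\LOC$ is a roof $vu^{-1}$, with $u$ an
    objectwise weak equivalence.
  \item If $Q(vu^{-1})$ is invertible, then $v$ is an objectwise weak
    equivalence. In particular, $Q$ reflects 2-isomorphisms.
  \item We have $\LOC(\emptyset;\sM)=Q\sM$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Part (a) holds in every Verdier quotient. In (b), each component of
  $v$ is invertible in $Q\sM$, so it is a weak equivalence. For (c),
  note that $\sH=\sM$ if $n=0$.
\end{proof}

We regard $\CC(\cA)$, $\II(\cA)$ and $\FF(X)$ as objects of $\LOC$,
with $\cN$ the acyclic complexes. In $\II(\cA)$ these are contractible.
By Proposition~\ref{p:resolutions}, the inclusions
\begin{equation}\label{eq:equivalences}
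  \FF(X)\longrightarrow\CC(X)\longleftarrow\II(X)
\end{equation}
are equivalences in $\LOC$, with quasi-inverses $\ee$ and $\ii$.

\subsection{Two formal lemmas}
We write $\cdot$ for vertical composition.

\begin{lemma}\label{l:transport}
  Let $\Phi\colon\mathcal E\to\LOC$ be a functor of $\kk$-linear
  2-multicategories, where the 1-morphisms of $\mathcal E$ are freely
  generated. Suppose given an equivalence
  $u_X\colon\Phi X\to\sM_X$ for each object $X$. Suppose given, for
  each generator $t\colon(X_1,\dots,X_n)\to Y$, a 1-morphism
  $\ul t\colon(\sM_{X_1},\dots,\sM_{X_n})\to\sM_Y$ and a 2-isomorphism
  $\omega_t\colon\ul t\,(u_{X_1},\dots,u_{X_n})\sira u_Y\Phi(t)$.

  Then there is a unique functor $\Psi\colon\mathcal E\to\LOC$ with
  $\Psi X=\sM_X$ and $\Psi t=\ul t$ such that $(u,\omega)$ extends to a
  pseudo-natural transformation $\Phi\to\Psi$. Parallel 2-morphisms
  with the same image under $\Phi$ have the same image under $\Psi$.
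\end{lemma}

\begin{proof}
  By freeness, $\Psi$ extends to all 1-morphisms by composition, and
  $\omega$ extends by pasting. For a 2-morphism $\tau\colon s\to t$,
  pseudo-naturality is the equation
  \[
    \omega_t\cdot\bigl(\Psi(\tau)(u_{X_1},\dots,u_{X_n})\bigr)
    =\bigl(u_Y\Phi(\tau)\bigr)\cdot\omega_s .
  \]
  Precomposition with equivalences is fully faithful, so this has a
  unique solution $\Psi(\tau)$, depending only on $s$, $t$ and
  $\Phi(\tau)$. The equation is stable under linear combinations and
  under vertical and horizontal composition. By uniqueness, $\Psi$ is a
  functor.
\end{proof}

\begin{lemma}\label{l:triangle}
  Let $\eta\colon\id\to RL$ and $\zeta\colon LR\to\id$ be 2-morphisms
  of $\LOC$ lifting the unit and the counit of an adjunction. Then
  $\zeta$ can be replaced by another lift of $Q\zeta$ in such a way
  that the triangle identities hold in $\LOC$.
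\end{lemma}

\begin{proof}
  The 2-morphism $r=R\zeta\cdot\eta R$ lifts the identity, so it is
  invertible by Proposition~\ref{p:conservative}. Put
  $\zeta'=\zeta\cdot Lr^{-1}$. Then
  $R\zeta'\cdot\eta R=R\zeta\cdot\eta R\cdot r^{-1}=\id$. For
  $l=\zeta'L\cdot L\eta$ the interchange law gives
  \[
    l\cdot l=\zeta'L\cdot L(R\zeta'\cdot\eta R)L\cdot L\eta=l .
  \]
  But $l$ also lifts the identity. It is therefore invertible, and
  $l=\id$.
\end{proof}

\section{Right adjoints}\label{s:adjoints}

For $T,G\in\CC(\cA)$ put
\[
  \rh{T,G}=\CC(T,\ii G).
\]
This is a 1-morphism $(\CC(\cA)^\opp,\CC(\cA))\to\CC(\kk)$ of $\LOC$.
It lifts $\dR\Hom$, and $H^0\rh{T,G}=\Hom_{\D(\cA)}(T,G)$.

\subsection{The Yoneda lemma}
Let $\sP$ be a finite sequence of objects of $\LOC$. We write $p$ for
an object of their tensor product, and think of it as a parameter.

\begin{proposition}\label{p:yoneda}
  The functor
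  \[
    h\colon\LOC(\sP;\CC(\cA))\to\LOC(\CC(\cA)^\opp,\sP;\CC(\kk)),
    \qquad F\mapsto\rh{-,F},
  \]
  is fully faithful. Its essential image consists of those $M$ for
  which $H^0M(-,p)$ is a representable functor on $\D(\cA)$ for every
  $p$.
\end{proposition}

\begin{proof}
  We view $M(-,p)$ as a right dg module over $\CC(\cA)$, and write
  $m\,t$ for the action. In particular $M(E,p)$ is a complex of right
  $\Lambda$-modules. Put
  \[
    M^\sharp(p)=M(E,p)\oL E .
  \]
  Since $-\oL E$ is exact, $M^\sharp$ is homotopical and $\sharp$
  preserves objectwise quasi-isomorphisms. So $\sharp$ descends to a
  functor in the direction opposite to $h$. By \ref{G1} we have
  $(hF)^\sharp=\ii F$, whence $\sharp\circ h\cong\id$.

  An element $m\in M(T,p)$ defines the $\Lambda$-linear map
  $\CC(E,T)\to M(E,p)$, $t\mapsto m\,t$. Applying $-\oL E$ we get
  $\theta^0(m)\in\CC(T,M^\sharp(p))$. The resulting chain map
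  \[
    \theta\colon M(T,p)\xrightarrow{\ \theta^0\ }\CC(T,M^\sharp(p))
    \xrightarrow{\ \iota\ }\rh{T,M^\sharp(p)}
  \]
  is dg natural in $T$ and $p$, and natural in the module $M(-,p)$.
  Thus $\theta$ is a transformation $\id\to h\circ\sharp$. Each $hF$
  satisfies the representability condition. So it suffices to show
  that $\theta$ is an objectwise quasi-isomorphism whenever $M$
  satisfies this condition.

  Fix $p$. Let $J\in\II(\cA)$ represent $H^0M(-,p)$, and let the
  cocycle $m\in M(J,p)$ represent the universal element. The map
  $\mu\colon\CC(T,J)\to M(T,p)$, $f\mapsto m\,f$, is bijective on $H^0$
  for all $T$. Shifting $T$ shows that it is a quasi-isomorphism. Hence
  so are $\mu^\sharp$ and $h(\mu^\sharp)$. By naturality of $\theta$ we
  may replace $M(-,p)$ by $\CC(-,J)$. Then $\theta^0$ is the identity,
  and $\theta$ is composition with the homotopy equivalence
  $\iota\colon J\to\ii J$.
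\end{proof}

\subsection{Lifting adjunctions}

\begin{theorem}\label{t:adjoint}
  Let $\cA$, $\cB$ be Grothendieck abelian categories. Let
  $L\colon\CC(\cA)\to\CC(\cB)$ be a homotopical dg functor such that
  $QL$ has a right adjoint.
  \begin{enumerate}
  \item There are a homotopical dg functor $R$ and a 2-isomorphism
    $\varphi\colon\rh{L-,-}\sira\rh{-,R-}$ in $\LOC$. One can take
    $RG=\rh{LE,G}\oL E$.
  \item For every such pair $(R,\varphi)$, the adjunction
    $QL\dashv QR$ given by $H^0\varphi$ lifts to an adjunction
    $L\dashv R$ in $\LOC$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Apply Proposition~\ref{p:yoneda} and its proof to
  $M(T,G)=\rh{LT,G}$. This gives (a), with $R=M^\sharp$ and
  $\varphi=\theta$. As $h$ is fully faithful, every other pair is
  isomorphic to this one, so it is enough to prove (b) for
  $(M^\sharp,\theta)$. By Lemma~\ref{l:triangle} we only have to lift
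  the unit and the counit.

  \emph{The unit.} Put $\eta_T=\theta^0(\iota_{LT})\colon T\to RLT$.
  This is dg natural because $\theta^0$ and $\iota$ are. It lifts the
  unit, since the class of $\iota_{LT}$ in $H^0M(T,LT)$ is the identity
  of $LT$.

  \emph{The counit.} The algebra $\Lambda$ acts on the complex $LE$,
  and $-\oL LE$ is a dg left adjoint of $\CC(LE,-)$. Let $P$ be a
  complex of right $\Lambda$-modules. An element $x\in P$ determines
  $\hat x\in\CC(E,P\oL E)$, and the $\Lambda$-linear map
  $x\mapsto L\hat x$ is adjoint to a morphism
  \[
    a_P\colon P\oL LE\to L(P\oL E),
  \]
  dg natural in $P$. Consider the diagram
  \begin{equation}\label{eq:square}
    \begin{array}{ccc}
      \rh{L(P\oL E),G} & \xrightarrow{\ a_P^*\ } &
      \rh{P\oL LE,G}=\Hom_\Lambda(P,\rh{LE,G})\\[1ex]
      \big\downarrow\theta && \big\downarrow\theta_*\\[1ex]
      \rh{P\oL E,RG} & = & \Hom_\Lambda(P,\rh{E,RG}).
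    \end{array}
  \end{equation}
  It commutes: the two paths send $m$ to $x\mapsto\theta(m)\circ\hat x$
  and to $x\mapsto\theta(m\circ L\hat x)$, and these agree because
  $\theta$ is dg natural. If $P$ is h-projective, both vertical arrows
  are quasi-isomorphisms. Then $a_P^*$ is a quasi-isomorphism for every
  $G$, so $a_P$ is a quasi-isomorphism.

  Now take $P=B\rh{LE,G}$, which depends dg functorially on $G$. Let
  $c\colon P\oL LE\to\ii G$ be adjoint to
  $\pi\colon P\to\rh{LE,G}$. We obtain a zig-zag of dg natural
  transformations
  \[
    LRG\xleftarrow{\ L(\pi\oL E)\ }L(P\oL E)\xleftarrow{\ a_P\ }
    P\oL LE\xrightarrow{\ c\ }\ii G\xleftarrow{\ \iota\ }G .
  \]
  The arrows pointing left are quasi-isomorphisms. In particular all
  terms are homotopical in $G$, and the zig-zag defines
  $\zeta\colon LR\to\id$.

  For $y\in\rh{LE,G}$ we have $\theta^0(y)=\hat y$. So the right
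  vertical arrow of \eqref{eq:square} sends $c$ to
  $\iota\circ(\pi\oL E)$. By commutativity, the morphism
  $\iota^{-1}c\,a_P^{-1}$ of $\D(\cB)$ is adjoint to
  $\pi\oL E\colon P\oL E\to RG$. Hence $Q\zeta_G$ is adjoint to the
  identity of $RG$, which means that it is the counit.
\end{proof}

\section{Four operations}\label{s:four}

\subsection{Lifts of the functors}
From now on the symbols for derived functors denote the following dg
functors between the categories $\CC(X)$:
\[
  F\otimes^\dL G=\ee F\otimes\ee G,\quad
  \dR\sHom(F,G)=\sHom(\ee F,\ii G),\quad
  \dL\alpha^*=\alpha^*\ee,\quad \dR\alpha_*=\alpha_*\ii,
\]
and $\dR\Hom=\rh{-,-}$. They are homotopical by \ref{C1} and
\ref{C2}, and $Q$ maps them to the derived functors.

\subsection{Lifts of the relations}

\begin{proposition}\label{p:A}
  The formulas of group A lift to 2-isomorphisms in $\LOC$. A diagram
  built from these lifts commutes if its underived version does.
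\end{proposition}

\begin{proof}
  Let $\mathcal E$ be freely generated by the 1-morphisms $\cO$,
  $\otimes$, $\alpha^*$ and the invertible 2-morphisms of group A. By
  \ref{C1}, the underived functors and isomorphisms define a functor
  $\mathcal E\to\LOC$ with $X\mapsto\FF(X)$. Apply
  Lemma~\ref{l:transport} to the inclusions $\FF(X)\to\CC(X)$, the
  1-morphisms $\cO$, $\otimes^\dL$, $\dL\alpha^*$, and the
  2-isomorphisms $\id$, $\varepsilon\otimes\varepsilon$,
  $\alpha^*\varepsilon$. By pseudo-naturality, the images under $Q$ of
  the resulting 2-isomorphisms agree on flat complexes with the
  underived isomorphisms. This property defines the classical formulas.
\end{proof}

\begin{lemma}\label{l:adjunctions}
  There are 2-isomorphisms in $\LOC$
  \[
    \rh{\dL\alpha^*T,G}\cong\rh{T,\dR\alpha_*G},\qquad
    \rh{T\otimes^\dL F,G}\cong\rh{T,\dR\sHom(F,G)},
  \]
  with $T,F,G$ variable, that induce the classical adjunctions on
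  $H^0$.
\end{lemma}

\begin{proof}
  Let $Z$ stand for $\dR\alpha_*G$ in the first case and for
  $\dR\sHom(F,G)$ in the second. The underived adjunction identifies the
  left side with $\CC(\ee T,Z)$. Consider the zig-zag of homotopical
  functors
  \[
    \CC(\ee T,Z)\xrightarrow{\ \iota\ }\rh{\ee T,Z}
    \xleftarrow{\ \varepsilon\ }\rh{T,Z}.
  \]
  Its second arrow is a quasi-isomorphism. On $H^0$ the zig-zag gives
  the adjunction bijection of \ref{C2}. Shifting $T$, we see that the
  first arrow is a quasi-isomorphism as well.
\end{proof}

\begin{proposition}\label{p:four}
  Rows 7 and 8 lift to an adjunction $\dL\alpha^*\dashv\dR\alpha_*$ in
  $\LOC$. Rows 11 and 12 lift to the conjugates of the lifts of rows 13
  and 14. Rows 5, 6 and 10 lift to 2-isomorphisms.
\end{proposition}

\begin{proof}
  The first claim follows from Lemma~\ref{l:adjunctions} and
  Theorem~\ref{t:adjoint}(b). Conjugates exist in every 2-category, and
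  are preserved by $Q$; this gives the second claim.

  We omit $\dL$ and $\dR$ in the rest of the proof.
  Lemma~\ref{l:adjunctions} and Proposition~\ref{p:A} give chains of
  2-isomorphisms in $\LOC$:
  \begin{align*}
    \rh{T,\sHom(F\otimes F',G)}
    &\cong\rh{T\otimes(F\otimes F'),G}
     \cong\rh{(T\otimes F)\otimes F',G}\\
    &\cong\rh{T,\sHom(F,\sHom(F',G))},\\
    \rh{T,\alpha_*\sHom(\alpha^*F,G)}
    &\cong\rh{\alpha^*T\otimes\alpha^*F,G}
     \cong\rh{\alpha^*(T\otimes F),G}\\
    &\cong\rh{T,\sHom(F,\alpha_*G)}.
  \end{align*}
  By Proposition~\ref{p:yoneda}, each chain equals $h(\tau)$ for a
  unique 2-isomorphism $\tau$. On $H^0$, the 2-morphism $h(\tau)$ is
  composition with $Q\tau$, while the chains become the bijections that
  define rows 5 and 10. So $\tau$ lifts the respective formula.

  Finally $\Gamma=\rh{\cO,-}$, and row 6 is lifted by
  $\rh{F,G}\cong\rh{\cO\otimes F,G}\cong\rh{\cO,\sHom(F,G)}$.
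\end{proof}

\section{Two operations}\label{s:two}

\subsection{Lifts of the functors}
Let $\alpha\colon Y\to X$ be continuous and $A$ a commutative
$\kk$-algebra. The dg functors $\alpha^{-1}$ and
$\dR\alpha_!=\alpha_!\ii$ are homotopical. If $\alpha$ is admissible,
then Theorem~\ref{t:adjoint} applies to $\dR\alpha_!$ by \ref{C3}. With
$E$ the generator on $Y_A$, it provides
\begin{equation}\label{eq:shriek}
  \alpha^!G=\rh{\dR\alpha_!E,G}\oL E
  \quad\text{and}\quad
  \rh{\dR\alpha_!T,G}\cong\rh{T,\alpha^!G},
\end{equation}
together with an adjunction $\dR\alpha_!\dashv\alpha^!$ in $\LOC$. This
lifts rows 18 and 19.

\subsection{Lifts of the relations}

\begin{proposition}\label{p:B}
  The formulas of group B lift to $\LOC$, and those marked $\sim$ lift
  to 2-isomorphisms.
\end{proposition}

\begin{proof}
  Rows 15, 16--17 and 23 are lifted by
  $\alpha^{-1}\ee\to\alpha^{-1}$, by $\alpha_!\ii\to\alpha_*\ii$ and by
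  $\id\to\ii$. For the others we use the underived morphisms
  $(\alpha\beta)_!=\alpha_!\beta_!$,
  $\beta^{-1}\alpha_!\to\alpha'_!\beta'^{-1}$ and
  $\alpha_!F\otimes G\to\alpha_!(F\otimes\alpha^{-1}G)$ of
  \cite[3.6, 4.3, 6.1]{SS}. These extend termwise to dg natural
  transformations on complexes. Composing them with $\iota$ and
  $\varepsilon$ gives the first arrow in each of the zig-zags
  \begin{gather*}
    (\alpha\beta)_!\ii\longrightarrow\alpha_!\ii\beta_!\ii,\qquad
    \beta^{-1}\alpha_!\ii\longrightarrow\alpha'_!\ii\beta'^{-1}\ii
    \longleftarrow\alpha'_!\ii\beta'^{-1},\\
    \begin{split}
      \ee\alpha_!\ii F\otimes\ee G
      &\longrightarrow\alpha_!\ii(\ii F\otimes\alpha^{-1}\ee G)
      \longleftarrow\alpha_!\ii(\ee F\otimes\ee\alpha^{-1}\ee G)\\
      &\longrightarrow\alpha_!\ii(\ee F\otimes\ee\alpha^{-1}G).
    \end{split}
  \end{gather*}
  The remaining arrows are induced by $\iota$ and $\varepsilon$. They
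  are quasi-isomorphisms; in the last zig-zag this holds because
  $\ee F$ and $\alpha^{-1}\ee G$ are h-flat. All displayed terms are
  homotopical, so we obtain three 2-morphisms of $\LOC$.

  Their images under $Q$ are, by definition, the canonical morphisms
  for composition, base change and the projection formula. These are
  invertible by \ref{C3}. By Proposition~\ref{p:conservative}, so are
  our three 2-morphisms. The inverse of the first lifts row 24, and the
  other two lift rows 27 and 20.
\end{proof}

\begin{proposition}\label{p:two}
  Rows 25 and 26 lift to the conjugates of the lifts of rows 23 and 24.
  Rows 21 and 22 lift to 2-isomorphisms.
\end{proposition}

\begin{proof}
  We argue as for Proposition~\ref{p:four}, again omitting $\dL$ and
  $\dR$. The first claim holds because $Q$ preserves conjugates. From
  Lemma~\ref{l:adjunctions}, \eqref{eq:shriek} and the lifts of rows 4,
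  15 and 20 we obtain
  \begin{align*}
    \rh{T,\alpha_*\sHom(F,\alpha^!G)}
    &\cong\rh{\alpha_!(\alpha^{-1}T\otimes F),G}
     \cong\rh{T\otimes\alpha_!F,G}\\
    &\cong\rh{T,\sHom(\alpha_!F,G)},\\
    \rh{T,\sHom(\alpha^{-1}F,\alpha^!G)}
    &\cong\rh{\alpha_!(T\otimes\alpha^{-1}F),G}
     \cong\rh{\alpha_!T\otimes F,G}\\
    &\cong\rh{T,\alpha^!\sHom(F,G)}.
  \end{align*}
  On $H^0$ these chains are the definitions of rows 21 and 22. Their
  preimages under $h$ are the desired lifts.
\end{proof}

\section{Interpretation of formulas in enhancements}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:precise}]
  Sections~\ref{s:four} and~\ref{s:two} lift the operations and all 27
  formulas to $\LOC$. A complex is a 1-morphism without inputs. By
  Proposition~\ref{p:conservative}(c), 2-morphisms between 1-morphisms
  without inputs have unique lifts, and these satisfy all relations that
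  hold in the derived categories. We therefore obtain a functor
  \[
    \Phi\colon\FML\to\LOC,\qquad X\mapsto\CC(X),\qquad Q\Phi=\D .
  \]
  Here $\D$ is formed with our models of the derived functors and of
  the right adjoint $\alpha^!$. Other models are canonically isomorphic
  to these, and the isomorphisms can be absorbed into $\omega$. The
  functor $\Phi$ has the properties \ref{m:adj}, \ref{m:mon} and
  \ref{m:obj}, by \eqref{eq:shriek} and Propositions~\ref{p:A},
  \ref{p:four}, \ref{p:two} and~\ref{p:conservative}(c).

  Now define dg functors between the categories $\II(X)$:
  \begin{equation}\label{eq:lifts}
    \begin{gathered}
      F\,\ul\otimes\,G=\ii(\ee F\otimes\ee G),\quad
      \ul{\sHom}=\ii\sHom,\quad \ul{\Hom}=\CC(-,-),\quad \ul G=\ii G,\\
      \ul\alpha^*=\ii\alpha^*\ee,\quad
      \ul\alpha_*=\ii\alpha_*,\quad
      \ul\alpha^{-1}=\ii\alpha^{-1},\quad
      \ul\alpha_!=\ii\alpha_!,\\
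      \ul\alpha^!G=\ii\bigl(\CC(\alpha_!\ii E,G)\oL E\bigr).
    \end{gathered}
  \end{equation}
  On $\II(X)$ the transformation $\iota$ is an objectwise homotopy
  equivalence. So for each generator $t$, the transformations $\iota$
  and $\varepsilon$ give an objectwise homotopy equivalence from
  $\ul t$ to the restriction of $\ii\Phi(t)$. This yields 2-isomorphisms
  \[
    \omega_t\colon\ul t\,(\ii,\dots,\ii)\cong
    \ii\Phi(t)(\ii,\dots,\ii)\cong\ii\Phi(t).
  \]
  Apply Lemma~\ref{l:transport} to these and to the equivalences
  $\ii\colon\CC(X)\to\II(X)$ of \eqref{eq:equivalences}. We get a
  functor $\II$ and a pseudo-natural transformation $\Phi\to\II$. On the
  objects $\II(X)$ and their opposites, $\LOC$ is $\ENH$ and $Q$ is
  $[-]$. So $\II$ takes values in $\ENH$, and applying $Q$ to
  $\Phi\to\II$ gives \ref{m:omega}. Properties
  \ref{m:adj}--\ref{m:obj} are equalities of 2-morphisms, so they pass
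  from $\Phi$ to $\II$. Property \ref{m:roof} is
  Proposition~\ref{p:conservative}.
\end{proof}

\begin{remark}
  The lifts are explicit. The preimage of a zig-zag under $h$ is
  obtained by applying $\sharp$ to it, and a zig-zag is turned into a
  roof by forming homotopy pullbacks.

  Except for $\ul\alpha^!$, the formulas \eqref{eq:lifts} are those of
  \cite[2.3.4]{Sch}. There $\alpha^!$ is lifted by the dg right adjoint
  $\alpha^!_{\mathcal L}$ of $\alpha_!(\mathcal L\otimes-)$, where
  $\mathcal L$ is a bounded flat and relatively soft resolution of
  $A_Y$. This choice is equally possible here. Indeed, by
  \cite[7.3, 7.5]{Sch} the functor $\alpha^!_{\mathcal L}$ preserves the
  categories $\II$, and the arrows
  $\alpha_!\ii\to\alpha_!(\mathcal L\otimes\ii-)\leftarrow
  \alpha_!(\mathcal L\otimes-)$ are quasi-isomorphisms. So
  $\alpha^!\cong\alpha^!_{\mathcal L}\ii$ by
  Proposition~\ref{p:yoneda}, and Lemma~\ref{l:transport} accepts either
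  lift.
\end{remark}

\begin{remark}
  In \cite[Sect.~9]{Sch} it is asked whether a dg natural transformation
  that is invertible in $\ENH$ must be an objectwise homotopy
  equivalence, whether all 2-morphisms are roofs, and whether $[-]$
  reflects 2-isomorphisms. This is proved there for small sources, or
  after enlarging the universe of the target.
  Proposition~\ref{p:conservative} gives a positive answer for all
  strongly pretriangulated dg categories, in particular for the
  categories $\II(X)$, with no such restriction.
\end{remark}

\end{document}
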